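\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tp}{\mathtt{p}}
\newcommand{\tq}{\mathtt{q}}
\newcommand{\tc}{\mathtt{c}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimd}{dim_{dyn}}
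\DeclareMathOperator{\dimly}{dim_{Ly}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Badly approximable points on smooth attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider any real-analytic iterated function system in $\R^d$ whose attractor is not contained in finitely many hyperplanes. We prove that the badly approximable points of the attractor have Hausdorff dimension at least that of every ergodic measure. No linearity, conformality, domination, separation or diffuseness is assumed. The same holds for $C^\infty$ systems whose attractor lies in no hypersurface, and for intersections of weighted badly approximable sets. In the plane we deduce that badly approximable points have full dimension in every such analytic attractor satisfying the strong open set condition.
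\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A point $x\in\R^d$ is \emph{badly approximable} if the rate in Dirichlet's theorem is optimal for it up to a constant, that is, if
\[
\inf_{q\in\N,\ p\in\Z^d} q^{1/d}\,|qx-p|>0 .
\]
The set $\Bad_d$ of these points is Lebesgue null, has Hausdorff dimension $d$ \cite{Schmidt}, and misses every rational hyperplane. A guiding principle of the subject is that, for naturally defined sets $X$, hyperplanes should be the only obstruction to
\begin{equation}\label{eq:full}
\dimh (X\cap\Bad_d)=\dimh X .
\end{equation}

There are two established routes to \eqref{eq:full}. The first uses Schmidt's game or a related Cantor construction \cite{KW,Fishman,BFKRW}. It needs large subsets of $X$ which are \emph{hyperplane diffuse}, meaning that they look flat at no location and no scale. Das, Fishman, Simmons and Urba\'nski followed this route for conformal attractors \cite{DFSU18} and for irreducible self-affine sponges with a grid structure \cite{DFSU19}. For sponges their lower bound is the \emph{dynamical dimension}, the supremum of the dimensions of ergodic measures. They asked whether any fractal which is both non-linear and non-conformal can be treated \cite[Question 5.2]{DFSU19}. Anttila, Fraser and Koivusalo \cite{AFK} gave the first such class. Their maps have the product form $(x,y)\mapsto(f_i(x),g_j(y))$ with the open set condition in each coordinate, and a condition on rows and columns provides diffuseness. Both \cite{DFSU19} and \cite{AFK} point out that some very simple carpets have no diffuse subsets at all.

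The second route was developed for curved manifolds, which are never diffuse. It begins with the solution of Davenport's problem by Badziahin and Velani \cite{BV14} and with Beresnevich's theorem on analytic manifolds \cite{Ber}; see \cite{Yang,BNY,DattaShao} for later progress. These arguments differentiate a parametrisation of the manifold.

Neither route applies to a general non-linear attractor, which has no preferred coordinates, no parametrisation, and possibly no diffuse subsets. This leaves the problem behind the question in \cite{DFSU19}.

\begin{ques}\label{ques}
How large is the set of badly approximable points on the attractor of an arbitrary smooth iterated function system?
\end{ques}

We show that its dimension is at least the dynamical dimension, in every ambient dimension and under a non-degeneracy assumption alone (Theorem~\ref{thm:main}). For separated analytic systems in the plane we obtain \eqref{eq:full} (Theorem~\ref{thm:plane}).

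\section{Smooth attractors}

Let $Z\subset\R^d$ be compact and convex with non-empty interior. A \emph{smooth iterated function system (IFS)} is a finite family $(f_i)_{i\in\Lambda}$ of maps which are $C^\infty$ near $Z$, send $Z$ into its interior, and satisfy
\[
\theta_0|x-y|\leq|f_i(x)-f_i(y)|\leq\theta|x-y|\qquad(x,y\in Z)
\]
for some $0<\theta_0\leq\theta<1$. The IFS is \emph{analytic} if the maps are real analytic. Its \emph{attractor} is the non-empty compact set $X\subset Z$ with $X=\bigcup_i f_i(X)$. For a word $w=i_1\cdots i_n$ we write $|w|=n$ and $f_w=f_{i_1}\circ\dots\circ f_{i_n}$, and we call $X_w=f_w(X)$ a \emph{cylinder}. The \emph{strong open set condition} holds if there is an open set $O\subset Z$ meeting $X$ such that the sets $f_i(O)$ are disjoint subsets of $O$.

Let $\sigma$ be the shift on $\Lambda^{\Z}$. Put $\omega|n=\omega_1\cdots\omega_n$, and let $\pi\omega$ be the unique point of $\bigcap_n X_{\omega|n}$. The dimension of a measure is the infimum of the Hausdorff dimensions of Borel sets of positive measure, and the \emph{dynamical dimension} is
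\[
\dimd X=\sup\{\dimh\pi_*\mu:\ \mu\text{ is $\sigma$-invariant and ergodic}\}.
\]
Any finite set of non-empty words generates a subsystem, and the Bernoulli measures of a subsystem have dimension at most $\dimd X$. Indeed, suspending such a measure over the word lengths gives an ergodic $\mu$, and $\pi_*\mu$ is a finite convex combination of bi-Lipschitz images of the original measure. Applying this to two disjoint cylinders shows that $\dimd X>0$ unless $X$ is a point.

A \emph{weight} is a vector $\br=(r_1,\dots,r_d)$ of positive numbers with sum $1$, and
\[
\Bad(\br)=\Big\{x\in\R^d:\ \inf_{q\in\N}\ q\max_i\operatorname{dist}(qx_i,\Z)^{1/r_i}>0\Big\}.
\]
Equal weights give $\Bad_d$. Throughout, $\cR$ is a countable set of weights whose coordinates are all at least some $r_*>0$, and $\Bad(\cR)=\bigcap_{\br\in\cR}\Bad(\br)$. Submanifolds are embedded, but need not be closed or connected.

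\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $X\subset\R^d$ be the attractor of a smooth IFS. Assume that either
\begin{enumerate}[label=\textup{(\Alph*)}]
\item the IFS is analytic and $X$ is not contained in a finite union of hyperplanes, or
\item $X$ is not contained in a $C^\infty$ hypersurface.
\end{enumerate}
Then
\[
\dimh(X\cap\Bad(\cR))\geq\dimd X>0 .
\]
\end{theorem}

The cylinders may overlap in any way. The theorem gives \eqref{eq:full} whenever, in addition, $\dimh X=\dimd X$. This equality is known for conformal systems with arbitrary overlaps \cite{FengHu}, for Sierpi\'nski sponges \cite{KP}, and for the carpets of \cite{AFK}. In particular, the non-diffuse Bedford--McMullen carpets left open in \cite{DFSU19,AFK} are covered. A small piece of an analytic manifold is the attractor of an analytic IFS, so the theorem also contains Beresnevich's full dimension theorem for a non-degenerate analytic manifold and positive weights. Taking two weights gives the analogue of Schmidt's conjecture \cite{BPV} on all of these attractors.

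In the plane we can compute the dimension exactly.

\begin{theorem}\label{thm:plane}
Let $X\subset\R^2$ be the attractor of an analytic IFS satisfying the strong open set condition. If $X$ is not contained in a finite union of lines, then
\[
\dimh(X\cap\Bad(\cR))=\dimh X .
\]
\end{theorem}

The proof of Theorem~\ref{thm:main} has an arithmetic part and a dynamical part. In Section~\ref{sec:symbolic} we construct badly approximable points on any symbolically coded set on which affine functions are rarely small \emph{compared with their own size on a cylinder}. This is a symbolic version of the friendliness condition of Kleinbock, Lindenstrauss and Weiss \cite{KLW}, and it allows cylinders to be arbitrarily flat. The inductive use of quantitative non-divergence is modelled on \cite{Ber,Yang,BNY}, with a chord of a cylinder in place of the tangent to a curve.

In Section~\ref{sec:proof} we find such a set inside $X$ with nearly the dimension of a given ergodic measure. The main idea is to apply the Oseledets theorem to the composition operators $\ph\mapsto\ph\circ f_i$, rather than to the derivatives of the maps. This cocycle is linear and locally constant, and it controls both the dimension and the curved shape of the cylinders. We use conditional entropies in the manner of Ledrappier and Young \cite{LY}, as adapted to overlaps in \cite{FengHu,Feng}, and we choose words as in Katok's horseshoe construction \cite{Katok}. The given measure may live on a hypersurface, and Lemma~\ref{lem:extension} lets us leave the hypersurface without changing the exponents.

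Theorem~\ref{thm:plane} is proved in Section~\ref{sec:plane}. It uses a recent preprint of Li, Pan, Tong and Xu \cite{LPTX}, on which Theorem~\ref{thm:main} does not depend.

\begin{remark}
Analyticity cannot be dropped from (A). On the middle-third Cantor set define $g(\sum_n 2e_n3^{-n})=\sum_n e_n2^{-n!}$, where $e_n\in\{0,1\}$. By Whitney's theorem, $g$ has a smooth extension all of whose derivatives vanish on the Cantor set. For small rational $\delta>0$, the graph of $\delta g$ over the Cantor set is the attractor of a smooth IFS, conjugate to a self-similar one by $(x,y)\mapsto(x,y+\delta g(x))$. As $g$ is injective with zero derivative there, no cylinder lies in a line, so the graph is not contained in finitely many lines. But the second coordinate of each of its points is rational or Liouville, so none of them is badly approximable.
\end{remark}

\begin{remark}
For $d\geq3$ one can have $\dimd X<\dimh X$ \cite{DS}, and in that case we do not claim \eqref{eq:full}. We also do not treat the $C^{1+\alpha}$ regularity allowed in \cite{AFK}.
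\end{remark}

\section{Symbolic spaces}\label{sec:symbolic}

This section does not involve an IFS. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\subsection{Friendly codings}

Let $\Gamma$ be a finite alphabet, let $\nu$ be the uniform Bernoulli measure on $\Gamma^{\N}$, and let $[w]$ be the set of sequences beginning with the word $w$. Let $\cA$ be the space of affine functions $\ph(y)=a_0+a_1y_1+\dots+a_dy_d$, and let $\cA_\Z$ be the lattice of those with integer coefficients. Given a continuous map $\Pi\colon\Gamma^\N\to\R^d$, put
\[
K_w=\Pi([w]),\qquad\|\ph\|_w=\max_{K_w}|\ph|,\qquad\osc_w\ph=\diam\ph(K_w).
\]
We call $\Pi$ \emph{friendly} if there are $C,\alpha>0$ and $c,\theta\in(0,1)$ such that, for all words $w,v$, all non-zero $\ph\in\cA$ and all $\delta>0$,
\begin{enumerate}[label=(F\arabic*)]
\item $\|\ph\|_{wv}\geq c^{|v|}\|\ph\|_w>0$;
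\item $\nu\big(|\ph\circ\Pi|<\delta\|\ph\|_w\ \big|\ [w]\big)\leq C\delta^\alpha$;
\item $\osc_{wv}\ph\leq C\theta^{|v|}\|\ph\|_w$.
\end{enumerate}

\begin{theorem}\label{thm:symbolic}
If $\Pi$ is friendly and $\Pi_*\nu(B(y,\rho))\lesssim\rho^s$ for all balls, then
\[
\dimh(\Pi(\Gamma^\N)\cap\Bad(\cR))\geq s.
\]
\end{theorem}

Fix a friendly $\Pi$. We need the non-divergence estimate of Kleinbock and Margulis \cite{KM}, in the refined form of \cite{Kleinbock}. On a tree their argument is short enough to include.

\begin{lemma}\label{lem:nondiv}
Let $|\cdot|_y$, $y\in\R^d$, be Euclidean norms on $\cA$. Suppose that the covolume $\cov_y(V)$ of each subgroup $V\subset\cA_\Z$ in its span is the length of a vector of at most $2^{d+2}$ affine functions of $y$. If $\rho>0$ and $\max_{y\in K_w}\cov_y(V)\geq\rho^{\operatorname{rank}V}$ for all $V\neq0$, then for $0<\delta\leq1$,
\[
\nu\big(\{\omega:\ |\ph|_{\Pi\omega}<\delta\rho\text{ for some }\ph\in\cA_\Z\setminus\{0\}\}\ \big|\ [w]\big)\lesssim\delta^\alpha .
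\]
The implied constant depends only on $\Pi$.
\end{lemma}

\begin{proof}
Rescale the norms so that $\rho=1$. By considering a coordinate with the largest maximum, we see that the functions $\cov_y(V)$ satisfy (F1) and (F2) with modified constants.

For $\omega\in[w]$ we build a chain of non-zero primitive subgroups, initially empty, by reading the prefixes $v$ of $\omega$ from $w$ onwards. At the prefix $v$, as long as there is a new subgroup $V$ which is comparable with every member of the chain and has $\max_{K_v}\cov(V)<1$, add the first such $V$ in a fixed enumeration. Nothing is added at $w$, and at most $d+1$ subgroups are ever added.

If $V$ is added at $v$, then its maximal covolume at the previous prefix was at least $1$. Hence $\max_{K_v}\cov(V)\gtrsim1$ by (F1). Applying (F2) on $[v]$ at each addition, we find that outside a set of conditional measure $\lesssim\delta^\alpha$, every member of the final chain has covolume in $[\delta,1]$ at $y=\Pi\omega$. Any other non-zero primitive subgroup comparable with the whole chain was never added, so its covolume at $y$ is at least $1$ by continuity.

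For such $\omega$ and $\ph\in\cA_\Z\setminus\{0\}$, let $V$ be the largest member of the chain not containing $\ph$, or $V=0$ if there is none. The smallest primitive subgroup $V'$ containing $V$ and $\ph$ is comparable with the whole chain. With the convention $\cov(0)=1$, we get $\delta\leq\cov_y(V')\leq|\ph|_y\cov_y(V)\leq|\ph|_y$.
\end{proof}

\subsection{Safe words}

Fix $\br\in\cR$ and put $\eta=r_*/(2d+2)$. For $t\in\R$ define
\[
H_t(\ph)=\Big(\sum_{i=1}^de^{-2r_it}a_i^2\Big)^{1/2},\qquad|\ph|_{y,t}=\big(e^{2t}\ph(y)^2+H_t(\ph)^2\big)^{1/2}.
\]
The lattice $\cA_\Z$ has covolume $1$ for $|\cdot|_{y,t}$. By Mahler's transference principle (see \cite{Ber}), $y\in\Bad(\br)$ if and only if $|\ph|_{y,t}$ is bounded away from zero over all $\ph\in\cA_\Z\setminus\{0\}$ and all large $t$.

For non-constant $\ph$, the logarithmic derivative of $e^t/H_t(\ph)$ lies in $[1,2]$. So each word $w$ has a unique time $\tau(w)$ at which
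\[
\max_{\ph\text{ non-constant}}\frac{e^{\tau(w)}\osc_w\ph}{H_{\tau(w)}(\ph)}=1 .
\]
Since $\osc_w\ph=2\min_{b\in\R}\|\ph-b\|_w$, conditions (F1) and (F3) give
\begin{equation}\label{eq:tau}
\max\{0,\ b_1|v|-O(1)\}\leq\tau(wv)-\tau(w)\leq b_2|v|,
\end{equation}
where $b_1=\frac12\log(1/\theta)$ and $b_2=\log(1/c)$. Put
\[
N_{w,t}(\ph)=\max\{e^t\|\ph\|_w,\ H_t(\ph)\}.
\]
By the definition of $\tau$,
\begin{equation}\label{eq:frozen}
N_{w,t}(\ph)\leq e^t|\ph(y)|+H_t(\ph)\qquad(y\in K_w,\ t\leq\tau(w)).
\end{equation}

Let $0<\kappa\leq1$ be a parameter; implied constants will not depend on it. We say that $w$ \emph{fails at time} $t\geq\tau(\varnothing)$ if
\[
N_{w,t}(\ph)<\kappa e^{\eta(t-\tau(w))}\quad\text{for some }\ph\in\cA_\Z\setminus\{0\},
\]
and that $w$ is \emph{safe} if it fails at no such time. Safety thus asks for a margin which grows with the time beyond $\tau(w)$. If every prefix of $\omega$ is safe, then $\Pi\omega\in\Bad(\br)$. To see this, given $t\geq\tau(\varnothing)$, apply \eqref{eq:frozen} to the first prefix $w$ with $\tau(w)\geq t$, and note that $\tau(w)\leq t+b_2$.

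The next lemma passes the margin from vectors to subgroups. A similar balancing of two terms, followed by Minkowski's theorem, appears in \cite{DattaShao}.

\begin{lemma}\label{lem:cov}
Let $w$ be safe, let $t\geq\tau(w)$, and let $V\subset\cA_\Z$ have rank $k$ with $1\leq k\leq d$. For some $y\in K_w$, the covolume of $V$ for $|\cdot|_{y,t}$ is $\gtrsim(\kappa e^{\eta(t-\tau(w))})^k$.
\end{lemma}

\begin{proof}
Write $\tau=\tau(w)$ and $\rho_s=\kappa e^{\eta(s-\tau)}$. Express a basis of $V$ in the coordinates $(e^s\ph(y),e^{-r_1s}a_1,\dots,e^{-r_ds}a_d)$. The squared covolume at time $s$ is $A_s^2+B_{y,s}^2$, where $B_{y,s}^2$ is the sum of the squared minors involving the first coordinate and $A_s^2$ is the sum of the others. Put $B_s=\max_{y\in K_w}B_{y,s}$. A minor involving the first coordinate omits at least one other coordinate, so it grows at exponential rate at least $r_*\geq k\eta$. Hence $B_s/\rho_s^k$ is non-decreasing in $s$.

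If $A_s>0$, then $B_{y,s}/A_s$ is the norm of the functional $\ph\mapsto e^s\ph(y)$ on the span of $V$ with the norm $H_s$. So if $s\geq\tau$ and $B_s\leq A_s$, then $N_{w,s}=H_s$ on $V$, and safety and Minkowski's theorem give $A_s\gtrsim\rho_s^k$. In the same way, \eqref{eq:frozen} gives $\max\{A_\tau,B_\tau\}\gtrsim\rho_\tau^k$.

If $B_t\leq A_t$ we are done. Otherwise let $s$ be the least time in $[\tau,t]$ with $B_s\geq A_s$. Either $s=\tau$ or $B_s=A_s$. In both cases $B_s\gtrsim\rho_s^k$, and therefore $B_t\gtrsim\rho_t^k$.
\end{proof}

Put $\gamma=\alpha\eta b_1$. This number does not depend on the choice of $\br\in\cR$.

\begin{lemma}\label{lem:step}
Let $w$ be safe, and suppose that $t\geq\tau(w)$ and $\ell\in\N$ satisfy
\begin{equation}\label{eq:room}
b_2\ell\leq\tfrac12(t-\tau(w))+\log(1/\kappa).
\end{equation}
Then the proportion of $v\in\Gamma^\ell$ for which $wv$ fails at some time in $[t,t+1]$ is $\lesssim e^{-\gamma\ell}$.
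\end{lemma}

\begin{proof}
Write $\tau=\tau(w)$ and $\rho=\kappa e^{\eta(t-\tau)}$. Choose $z,z'\in K_w$ so that the functional $\ph\mapsto e^\tau(\ph(z)-\ph(z'))$ has norm $1$ with respect to $H_\tau$. Define
\[
|\ph|_y^2=|\ph|_{y,t}^2+c^{2\ell}e^{2t}(\ph(z)-\ph(z'))^2 .
\]
This is a sum of $d+2$ squares of functionals, only one of which depends on $y$, and it does so affinely. So covolumes have the form required in Lemma~\ref{lem:nondiv}. For subgroups of rank $k\leq d$, the maximal covolume over $K_w$ is $\gtrsim\rho^k$ by Lemma~\ref{lem:cov}. The added functional has norm at least $c^\ell e^{t-\tau}$ with respect to $|\cdot|_{y,t}$. Hence, by \eqref{eq:room}, subgroups of full rank have covolume at least
\[
c^\ell e^{t-\tau}\geq\kappa e^{(t-\tau)/2}\geq\rho^{d+1}.
\]
Thus Lemma~\ref{lem:nondiv} applies with a constant multiple of $\rho$.

By (F1), $|\ph|_y\leq3N_{wv,t}(\ph)$ for $v\in\Gamma^\ell$ and $y\in K_{wv}$. If $wv$ fails at a time in $[t,t+1]$, then by \eqref{eq:tau} some $\ph\in\cA_\Z\setminus\{0\}$ satisfies $|\ph|_y\lesssim\rho e^{-\eta b_1\ell}$ for all $y\in K_{wv}$. The claim follows.
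\end{proof}

Suppose that a set $F(w,\ell)\subset\Gamma^\ell$ is given for each word $w$ and each $\ell\geq1$. We say that a word or sequence \emph{avoids} $F$ if it has no prefix $wv$ with $v\in F(w,|v|)$.

\begin{proposition}\label{prop:forbid}
There is $C_\br$ with the following property. For every large $\ell_0$ there are sets $F(w,\ell)$, empty for $\ell<\ell_0$ and of proportion at most $C_\br\ell e^{-\gamma\ell}$ in $\Gamma^\ell$, such that $\Pi\omega\in\Bad(\br)$ whenever $\omega$ avoids $F$.
\end{proposition}

\begin{proof}
By (F1), $N_{u,t}(\ph)\gtrsim e^{t-b_2|u|}$ for $\ph\in\cA_\Z\setminus\{0\}$. So a word $u$ can fail only at times $t$ with $t-\tau(\varnothing)\lesssim|u|+1$. For the same reason we can choose $\kappa\leq e^{-b_2\ell_0}$ so that all words of length at most $\ell_0$ are safe.

Let $u$ be a word of length $n$ which fails at time $t$ and whose proper prefixes are safe. Let $w_\ell$ be its prefix of length $n-\ell$. We claim that $t\geq\tau(w_{\ell_0})$. Otherwise \eqref{eq:frozen} and \eqref{eq:tau} give, for large $\ell_0$ and all $\ph\in\cA_\Z\setminus\{0\}$,
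\[
N_{u,t}(\ph)\geq\tfrac12N_{w_{\ell_0},t}(\ph)\geq\tfrac12\kappa e^{\eta(t-\tau(w_{\ell_0}))}\geq\kappa e^{\eta(t-\tau(u))},
\]
which is a contradiction.

Let $\ell\in[\ell_0,n]$ be the largest integer with $t-\tau(w_\ell)\geq2b_2(\ell-\ell_0)$. If $\ell<n$, then $t-\tau(w_\ell)\leq t-\tau(w_{\ell+1})\leq2b_2\ell$. If $\ell=n$, then $t-\tau(w_\ell)\lesssim\ell$ by the first paragraph. So, for a constant $C'$ independent of $\ell_0$ and with $w=w_\ell$,
\begin{equation}\label{eq:window}
2b_2(\ell-\ell_0)\leq t-\tau(w)\leq C'\ell .
\end{equation}

For safe $w$ and $\ell\geq\ell_0$, let $F(w,\ell)$ consist of those $v$ for which $wv$ fails at a time satisfying \eqref{eq:window}. Let $F(w,\ell)$ be empty in all other cases. We have shown that a sequence avoiding $F$ has only safe prefixes. The times in \eqref{eq:window} satisfy \eqref{eq:room}, so $O(\ell)$ applications of Lemma~\ref{lem:step} give the required bound.
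\end{proof}

\subsection{The dimension estimate}

The count below is a form of the one used for generalised Cantor sets in \cite{BV11}.

\begin{proof}[Proof of Theorem~\ref{thm:symbolic}]
Suppose that each $F(w,\ell)$ has proportion at most $\delta_\ell$, and that for some $\eps>0$
\begin{equation}\label{eq:budget}
\sum_{\ell\geq1}\delta_\ell e^{\eps\ell}\leq1-e^{-\eps}.
\end{equation}
The proportion $p_n$ of words of length $n$ avoiding $F$ satisfies $p_n\geq p_{n-1}-\sum_{\ell=1}^n\delta_\ell p_{n-\ell}$. By induction $p_n\geq e^{-\eps}p_{n-1}>0$. By compactness, some sequence avoids $F$.

Suppose now that $Y=\Pi(\Gamma^\N)\cap\Bad(\cR)$ has zero $s'$-dimensional Hausdorff measure for some $0<s'<s$. Fix $0<\eps<\min\{\gamma,(s-s')\log(1/\theta)\}$. Apply Proposition~\ref{prop:forbid} to each $\br\in\cR$ and take the union of the forbidden sets. If the numbers $\ell_0=\ell_0(\br)$ are large enough, these sets use at most half of the allowance in \eqref{eq:budget}.

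Cover $Y$ by balls of radii $\rho_i<1$ with $\sum_i\rho_i^{s'}$ very small, and put $n_i=\lceil\log\rho_i/\log\theta\rceil$. Add to $F(\varnothing,n_i)$ every word $v$ of length $n_i$ for which $K_v$ meets the $i$th ball. By (F3) these words have proportion $\lesssim\rho_i^s$, and $\rho_i^se^{\eps n_i}\lesssim\rho_i^{s'}$. So \eqref{eq:budget} still holds. A sequence avoiding $F$ then codes a point of $Y$ which lies in none of the balls, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Throughout this section (A) or (B) holds. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:symbolic} and the next result.

\begin{theorem}\label{thm:subsystem}
Let $\mu$ be ergodic and let $0<s<\dimh\pi_*\mu$. There are a finite alphabet $\Gamma$ and a friendly map $\Pi\colon\Gamma^\N\to X$ with $\Pi_*\nu(B(y,\rho))\lesssim\rho^s$ for all balls.
\end{theorem}

We will use repeatedly that, for each $j\geq1$,
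\begin{equation}\label{eq:derivs}
\|D^jf_w\|\lesssim_j\theta^{|w|}\quad\text{on }Z .
\end{equation}
Indeed, by the chain rule and induction on $j$, the maximum $m_n$ of the left side over words of length $n$ satisfies $m_{n+1}\leq\theta m_n+O(\theta^{2n})$.

\subsection{Contact with hyperplanes}

In this subsection \emph{regular} means analytic in case (A) and smooth in case (B). In case (A), let $M$ be an analytic submanifold of least dimension containing $X$. In case (B), let $M$ be the interior of $Z$.

\begin{lemma}\label{lem:flat}
If a regular function on an open subset of $M$ vanishes on a cylinder, then it vanishes to infinite order at every point of that cylinder.
\end{lemma}

\begin{proof}
If not, choose a point of the cylinder where the order of vanishing $q$ is least. In local coordinates, some derivative of order $q-1$ vanishes on the cylinder and has non-zero gradient at this point. So a smaller cylinder $X_w$ lies in a regular submanifold of dimension $\dim M-1$. Pulling back by $f_w$, we see that $X$ lies in such a submanifold too, a contradiction.
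\end{proof}

Apply the lemma to local equations of $M$ composed with $f_i$. It follows that each $f_i$ maps a neighbourhood of $X$ in $M$ into $M$. The next proof is a normal form argument in the style of Poincar\'e and Sternberg.

\begin{lemma}\label{lem:contact}
There are a word $w_0$ and an integer $k\geq1$ such that, for every non-empty word $u$ and every non-zero $\ph\in\cA$,
\[
\limsup_{n\to\infty}\ \max_X|\ph\circ f_{w_0}\circ f_u^n|^{1/n}\geq\theta_0^{k|u|}.
\]
\end{lemma}

\begin{proof}
In case (A), $X$ meets only finitely many components of $M$, so one of these lies in no hyperplane. Choose a cylinder $X_{w_0}$ inside it. By analyticity and compactness there is $k\geq1$ such that every non-zero $\ph\in\cA$ has non-zero $k$-jet along $M$ at every point of $X_{w_0}$. In case (B) the same holds with $w_0$ empty and $k=1$.

Let $p$ be the fixed point of $f_u$, and let $T$ be composition with $f_u$, acting on regular germs on $M$ at $p$. Suppose that the upper limit is less than some $\rho<\theta_0^{k|u|}$. Choose $\theta'\in(\theta,1)$ and $q\geq k$ with $(\theta')^{q}<\rho$. Factor the characteristic polynomial of $T$ on $q$-jets as $Q_1Q_2$, where $Q_1$ collects the roots of modulus greater than $\rho$. The eigenvalues of $T$ on $k$-jets have modulus at least $\theta_0^{k|u|}$. Hence $\psi=Q_2(T)(\ph\circ f_{w_0})$ has non-zero $k$-jet, whereas $\psi_1=Q_1(T)\psi$ has zero $q$-jet.

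Write $1/Q_1(z)=\sum_nc_nz^n$, so that $|c_n|\lesssim\rho^{-n}$. In case (A), $|T^n\psi_1|\lesssim(\theta')^{qn}$ on a complex neighbourhood of $p$. In case (B), each derivative of $T^n\psi_1$ satisfies the same bound near $p$, by \eqref{eq:derivs} and the chain rule. So $\zeta=\sum_nc_nT^n\psi_1$ is a regular germ with zero $q$-jet, and $Q_1(T)(\psi-\zeta)=0$.

Fix a large $N$ and $x\in X_{u^N}$. The sequence $(\psi-\zeta)(f_u^nx)$ is $O(\rho^n)$, and it satisfies a linear recurrence whose characteristic roots all have modulus greater than $\rho$. It is therefore zero. Thus $\psi-\zeta$ vanishes on $X_{u^N}$ and has non-zero $k$-jet at $p$, contradicting Lemma~\ref{lem:flat}.
\end{proof}

\subsection{Composition operators}

Fix an integer $R$ with $\theta^R<\theta_0^k$. Let $\cB$ be the Banach space of restrictions to $X$ of functions in $C^R(Z)$, with the quotient of the norm $\max_{j\leq R}\sup_Z\|D^j\ph\|$. Both the supremum and the Lipschitz constant of $\ph\in\cB$ are at most $\|\ph\|$. Put $T_w\ph=\ph\circ f_w$, so that $T_{uv}=T_vT_u$. By \eqref{eq:derivs},
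\begin{equation}\label{eq:top}
\|T_w\ph-\ph(x)\|\lesssim\theta^{|w|}\|\ph\|\qquad(x\in X_w).
\end{equation}
The chain rule also gives $\|\ph\circ f_w\|_{C^R}\leq\theta^{R|w|}\|\ph\|_{C^R}+C_w\|\ph\|_{C^{R-1}}$. By the Arzel\`a--Ascoli theorem, the image under $T_w$ of the unit ball of $\cB$ is covered by finitely many balls of radius $3\theta^{R|w|}$.

Fix an ergodic $\mu$, with entropy $h$. We have shown that the cocycle $T_{\omega|n}$ has top Lyapunov exponent $0$ and index of compactness at most $R\log\theta$. We use the Oseledets theorem of Froyland, Lloyd and Quas \cite[Main Theorem]{FLQ}. It applies to a continuous cocycle of bounded, possibly non-injective, operators over an ergodic homeomorphism of a compact metric space, provided the index of compactness is below the top exponent. It states that the exponents above that index are isolated and have finite-dimensional equivariant Oseledets spaces. Moreover, the splitting is continuous on compact sets of measure arbitrarily close to $1$.

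By \eqref{eq:top}, the functions with negative exponent are exactly those vanishing at $\pi\omega$. Choose $\chi_*$ with
\[
k\log(1/\theta_0)<\chi_*<R\log(1/\theta).
\]
Let $-\chi_1>\dots>-\chi_J$ be the exponents in $(-\chi_*,0)$, and put $\chi_0=0$ and $\chi_{J+1}=\chi_*$. For $0\leq j\leq J$, let $Y_j(\omega)$ be the sum of the Oseledets spaces of $-\chi_1,\dots,-\chi_j$, and let $E_j(\omega)$ be the sum of $Y_j(\omega)$ and the constants. Then
\[
Y_j(\omega)=\{\ph\in E_j(\omega):\ph(\pi\omega)=0\}.
\]
In particular, $Y_j(\omega)$ determines $E_j(\omega)$ and the value at $\pi\omega$ of each function in $E_j(\omega)$.

There are closed complements $F_j(\omega)$ of $E_j(\omega)$, and we have $T_{\omega_1}E_j(\omega)=E_j(\sigma\omega)$ and $T_{\omega_1}F_j(\omega)\subset F_j(\sigma\omega)$. For almost every $\omega$, every $\eps>0$ and all large $n$,
\begin{equation}\label{eq:rates}
\begin{aligned}
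\|T_{\omega|n}\ph\|&\geq e^{-(\chi_j+\eps)n}\|\ph\|&&(\ph\in E_j(\omega)),\\
\|T_{\omega|n}\ph\|&\leq e^{-(\chi_{j+1}-\eps)n}\|\ph\|&&(\ph\in F_j(\omega)).
\end{aligned}
\end{equation}
Uniformity in $\ph$ comes from the finite-dimensional Oseledets theorem on $E_j$ and from the uniform boundedness principle on $F_j$.

\begin{lemma}\label{lem:past}
On a set of full measure, $E_j(\omega)$ depends only on the past $\omega_{\leq0}$, and $E_J(\omega)$ separates the points of $X$.
\end{lemma}

\begin{proof}
Let $U$ be the unit ball of $\cB$, and fix $\chi\in(\chi_j,\chi_{j+1})$. By \eqref{eq:rates} and stationarity, the following holds almost surely along a fixed subsequence of $n$: the set $e^{\chi n}T_{\omega_{1-n}\cdots\omega_0}U$ eventually contains the unit ball of $E_j(\omega)$, and it lies within $o(1)$ of $E_j(\omega)$. These sets depend only on the past, and the first claim follows.

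For $j=J$ we may take $\chi>\log(1/\theta_0)$. Suppose that $E_J(\omega)$ does not separate $x$ and $y$. Applying the above to the coordinate functions gives $|f_w(x)-f_w(y)|\lesssim e^{-\chi|w|}$ for arbitrarily long words $w$. This forces $x=y$.
\end{proof}

\subsection{The dimension of an ergodic measure}

With $H$ now denoting Shannon entropy, define
\[
g_j=H\big(\omega_1\ \big|\ \omega_{\leq0},\,Y_j(\omega)\big),\qquad\Delta=\sum_{j=1}^J\frac{g_{j-1}-g_j}{\chi_j}.
\]
By Lemma~\ref{lem:past}, $h=g_0\geq g_1\geq\dots\geq g_J$.

\begin{proposition}\label{prop:upper}
We have $\dimh\pi_*\mu\leq\Delta$.
\end{proposition}

\begin{proof}
Translate the grid of cubes of side $e^{-t}$ by a uniform random vector $\xi$, independent of $\omega$, and let $Q$ be the cube containing $\pi\omega$. By Fatou's lemma, $\dimh\pi_*\mu\leq\liminf_{t\to\infty}H(Q\mid\xi)/t$. Put $N=\lceil t/\log(1/\theta)\rceil$. Given $\xi$ and $\omega|N$, there are boundedly many possibilities for $Q$. The chain rule therefore gives
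\begin{equation}\label{eq:chain}
H(Q\mid\xi)\leq\sum_{n=0}^{N-1}\big(h-H(\omega_{n+1}\mid\omega_{\leq n},Q,\xi)\big)+o(t).
\end{equation}
By Lemma~\ref{lem:past}, $Q$ is a function of $\omega_{\leq n}$, $Y_J(\sigma^n\omega)$ and $\xi$. So every term of the sum is at most $h-g_J$.

Fix $\eps>0$ and $0\leq j<J$, and let $n\geq(1+\eps)t/\chi_{j+1}$. For a coordinate function $\ph$ we have $\ph(\pi\omega)=(T_{\omega|n}\ph)(\pi\sigma^n\omega)$. By \eqref{eq:rates}, with probability $1-o(1)$ the function $T_{\omega|n}\ph$ is within $e^{-(1+\eps/2)t}$ of $E_j(\sigma^n\omega)$. A nearest element of that space can be chosen as a function of $\omega_{\leq n}$, and its value at $\pi\sigma^n\omega$ is determined by $Y_j(\sigma^n\omega)$. This locates $\pi\omega$ to within $o(e^{-t})$.

Since the grid is random, $Q$ agrees with probability $1-o(1)$ with a function of $\omega_{\leq n}$, $Y_j(\sigma^n\omega)$ and $\xi$. Changing the conditioning variable on an event of probability $o(1)$ changes the conditional entropy of a $\Lambda$-valued variable by $o(1)$. Hence the $n$th term of \eqref{eq:chain} is at most $h-g_j+o(1)$, uniformly in $n$. Summing over $n$ gives $H(Q\mid\xi)\leq(1+\eps)\Delta t+o(t)$.
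\end{proof}

\subsection{A subsystem with invariant cones}

Fix $\eps>0$ such that $10\eps$ is smaller than $\chi_*-k\log(1/\theta_0)$ and than every gap $\chi_{j+1}-\chi_j$. From now on $1\leq j\leq J$.

\begin{proposition}\label{prop:cones}
There are projections $P_j$ on $\cB$, of rank $\dim E_j$ and with range containing the constants, and a set $W\subset\Lambda^L$ with $\#W\geq e^{(h-2\eps)L}$, such that the cones $\cC_j=\{\ph:\|\ph-P_j\ph\|\leq\|P_j\ph\|\}$ have the following properties.
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item If $u\in W$ and $\ph\in\cC_j$, then $T_u\ph\in\cC_j$ and $\|T_u\ph\|\geq e^{-(\chi_j+2\eps)L}\|\ph\|$.
\item If $u\in W$, then $T_u$ commutes with a projection $\hat P_j$ such that $\|\hat P_j-P_j\|\leq1/10$ and $T_u$ has norm at most $e^{-(\chi_{j+1}-2\eps)L}$ on $\ker\hat P_j$.
\item Let $x\in X$, and let $E\subset\cC_j$ be a subspace of dimension $\dim E_j$ containing the constants. There are at most $e^{(g_j+2\eps)L}$ words $u\in W$ for which some $y\in X_u$ satisfies
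\[
|\ph(y)-\ph(x)|\leq e^{-\chi_*L}\|\ph\|\quad\text{for all }\ph\in E.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Measure the distance between subspaces of equal finite dimension by the Hausdorff distance between their unit spheres. By martingale convergence and the density of Lipschitz functions in $L^1$, there are $k_0$ and probability vectors $q_j(\,\cdot\mid v,Y)$ on $\Lambda$, indexed by words $v\in\Lambda^{k_0}$ and subspaces $Y$, which are Lipschitz in $Y$, have entries bounded away from zero, and satisfy
\[
\int G_j\,d\mu<g_j+\eps,\quad\text{where }G_j(\omega)=-\log q_j(\omega_1\mid\omega_{1-k_0}\cdots\omega_0,Y_j(\omega)).
\]
Let $P_j(\omega)$ be the projection onto $E_j(\omega)$ along $F_j(\omega)$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, there are $n_0$ and a compact set $\Omega$ of positive measure on which these projections are continuous and on which, for all $n\geq n_0$, we have \eqref{eq:rates} and
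\[
\mu([\omega|n])\leq e^{-(h-\eps)n},\qquad\sum_{i=0}^{n-1}G_j(\sigma^i\omega)\leq(g_j+\eps)n .
\]
Choose $\omega^*$ in the support of $\mu|_\Omega$ and put $P_j=P_j(\omega^*)$. Shrink $\Omega$ so that $\|P_j(\omega)-P_j\|\leq\delta$ on $\Omega$, where $\delta$ is small. By ergodicity there are arbitrarily large $L$ with $\mu(\Omega\cap\sigma^{-L}\Omega)\geq\mu(\Omega)^2/2$. For such an $L$, put
\[
W=\{\omega|L:\ \omega\in\Omega\cap\sigma^{-L}\Omega\}.
\]
This set has the required size. Below, $u=\omega|L$ with $\omega$ as in this definition, and constants do not depend on $L$.

If $\ph\in\cC_j$, then $\|P_j(\omega)\ph\|\geq\|\ph\|/3$. So for $n$ larger than a constant, \eqref{eq:rates} gives
\begin{equation}\label{eq:attract}
\|T_{\omega|n}\ph\|\gtrsim e^{-(\chi_j+\eps)n}\|\ph\|,\qquad\operatorname{dist}\big(T_{\omega|n}\ph,E_j(\sigma^n\omega)\big)\lesssim e^{-\eps n}\|T_{\omega|n}\ph\| .
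\end{equation}
Taking $n=L$ proves (W1).

For (W2), put $P=P_j(\omega)$ and $P'=P_j(\sigma^L\omega)$. The operator $U=PP'+(1-P)(1-P')$ is within $O(\delta)$ of the identity. The product $UT_u$ preserves $E_j(\omega)$ and $F_j(\omega)$, and the ratio of its norm on the second space to its minimal expansion on the first tends to zero with $L$. Consequently, taking images under $T_u$ is a contraction on graphs of slope at most $1$ over $E_j(\omega)$, and taking preimages is a contraction on such graphs over $F_j(\omega)$. The two fixed graphs have slope $O(\delta)$ and define $\hat P_j$. If $\ph\in\ker\hat P_j$, then $T_u\ph\in\ker\hat P_j$, so
\[
\|T_u\ph\|\leq2\|(1-P')T_u\ph\|=2\|T_u(1-P)\ph\|.
\]
Now (W2) follows from \eqref{eq:rates}.

For (W3), let $Y=\{\ph\in E:\ph(x)=0\}$. Define a probability measure $m$ on $\Lambda^L$ by choosing the letter $u_{n+1}$ according to $q_j(\,\cdot\mid u_{n-k_0+1}\cdots u_n,T_{u|n}Y)$. If $n<k_0$, or if $T_{u|n}$ is not injective on $Y$, choose the letter uniformly instead.

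Suppose that $u=\omega|L$ and $y\in X_u$ are as in (W3). Write $y=f_{u|n}(y_n)$, so that $|y_n-\pi\sigma^n\omega|\lesssim\theta^{L-n}$. Let $n\leq L$ be larger than a constant, and let $\psi=T_{u|n}\ph$ be a unit vector with $\ph\in Y$. By \eqref{eq:attract}, $\psi$ is within $O(e^{-\eps n})$ of $E_j(\sigma^n\omega)$, and
\[
|\psi(y_n)|=|\ph(y)|\leq e^{-\chi_*L}\|\ph\|\lesssim e^{-\eps n}.
\]
Subtracting a constant, we see that $\psi$ is within $O(e^{-\eps n}+\theta^{L-n})$ of $Y_j(\sigma^n\omega)$. The spaces $T_{u|n}Y$ and $Y_j(\sigma^n\omega)$ have equal dimension, so their distance obeys the same bound. These errors have bounded sum over $n$, and hence
\[
-\log m(u)\leq\sum_{n=0}^{L-1}G_j(\sigma^n\omega)+O(1)\leq(g_j+2\eps)L.
\]
Since $m$ is a probability measure, (W3) follows.
\end{proof}

\subsection{Leaving a hypersurface}

The attractor generated by $W$ may lie in a hyperplane, so we have to add more words. An arbitrary word could send slow directions to fast ones and destroy the cones. The following lemma shows, with no irreducibility assumption, that harmless words are plentiful.

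\begin{lemma}\label{lem:extension}
Let $V$ be a finite-dimensional vector space and let $A_i\colon X\to GL(V)$, $i\in\Lambda$, be continuous. For continuous $s\colon X\to V$ put $i^*s=A_i\cdot(s\circ f_i)$, and extend this to words by $(uv)^*=v^*u^*$. Suppose that $p\in X$, $\xi\in V^*$ and a continuous $s_0$ satisfy $\xi(s_0(p))\neq0$. Then every word $v$ with $f_v(p)$ sufficiently close to $p$ is a prefix of a word $w$ with $\xi((w^*s_0)(p))\neq0$.
\end{lemma}

\begin{proof}
Write $v^*s=A_v\cdot(s\circ f_v)$. Let $\mathcal N$ be the space of continuous $s$ with $\xi((u^*s)(p))=0$ for all words $u$, including the empty word, and put $N(x)=\{s(x):s\in\mathcal N\}$. Since $v^*\mathcal N\subset\mathcal N$,
\begin{equation}\label{eq:bundle}
A_v(x)N(f_vx)\subset N(x).
\end{equation}
The function $\dim N(x)$ is lower semicontinuous, so it is maximal on some cylinder. By \eqref{eq:bundle} it is then maximal everywhere. Hence $N(x)$ depends continuously on $x$, and \eqref{eq:bundle} is an equality.

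If $v$ has no extension as in the statement, then $v^*s_0\in\mathcal N$, and so $s_0(f_vp)\in N(f_vp)$. But $s_0(p)\notin N(p)$, because $\xi$ vanishes on $N(p)$. By continuity, $f_v(p)$ lies outside a fixed neighbourhood of $p$.
\end{proof}

\begin{proposition}\label{prop:steer}
There are a word $w_1$, a finite set $S$ of words and $c_0>0$ such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item if $v\in S$ and $\ph\in\cC_j$, then $T_v\ph\in\cC_j$ and $\|T_v\ph\|\geq c_0\|\ph\|$;
\item for each $\ph\in\cC_J$ there is $v\in S$ with $|\ph|\geq c_0\|\ph\|$ on $X_v$;
\item $T_{w_1}$ maps $\cA$ injectively into $\cC_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\tp\in W$, and let $p$ be the fixed point of $f_\tp$. Let $\hat P_j$ be the projections from (W2) for $\tp$, with ranges $\hat E_j$. The unit sphere of $\hat E_j$ lies in the interior of $\cC_j$, and $\|\hat P_j\ph\|\geq\|\ph\|/3$ on $\cC_j$. By (W1) and (W2), the direction of $T_\tp^N\ph$ approaches $\hat E_j$ as $N\to\infty$, uniformly when $\|\hat P_j\ph\|/\|\ph\|$ is bounded below. By Lemma~\ref{lem:contact} and (W2), $\hat P_JT_{w_0}$ is injective on $\cA$. So (S3) holds for $w_1=w_0\tp^N$ with $N$ large.

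Call a word $u$ \emph{transversal} if $\hat P_jT_u$ is invertible on $\hat E_j$ for every $j$. We put this condition in the form used in Lemma~\ref{lem:extension}. If $\ph\in C^R(Z)$ has zero $R$-jet at $p$, then \eqref{eq:derivs} gives $\|T_\tp^n\ph\|\lesssim\theta^{RLn}$, and so $\hat P_j\ph=0$ by (W1). Thus $\hat P_j\ph$ is a linear function of the $R$-jet of $\ph$ at $p$. Also, the jet of $\ph\circ f_i$ at $x$ is obtained from the jet of $\ph$ at $f_i(x)$ by an invertible linear map which depends continuously on $x$.

Extend the elements of a basis of $\hat E_j$ to functions in $C^R(Z)$, and let $s_j(x)$ be the wedge product of their jets at $x$. Let words act on $s_0=s_1\otimes\dots\otimes s_J$ through the induced maps on jets. Then there is a functional $\xi$ with
\[
\prod_{j=1}^J\det\big(\hat P_jT_u|_{\hat E_j}\big)=\xi((u^*s_0)(p))\quad\text{for all }u.
\]
The empty word is transversal. So by Lemma~\ref{lem:extension}, for some $N_0$ the closure of $\{f_u(p):u\text{ transversal}\}$ contains $X_{\tp^{N_0}}$. No non-zero function in $\hat E_J$ vanishes on this cylinder, since $T_\tp$ is invertible on $\hat E_J$. Hence there is a finite set $S_0$ of transversal words such that $\max_{u\in S_0}|\ph(f_up)|$ is a norm on $\hat E_J$.

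Put $S=\{\tp^Nu\tp^N:u\in S_0\}$ with $N$ large. For non-zero $\ph\in\cC_j$, the unit vector $\psi=T_\tp^N\ph/\|T_\tp^N\ph\|$ is as close to $\hat E_j$ as we wish. So for $u\in S_0$, $\|\hat P_jT_u\psi\|$ is bounded below independently of $N$, and therefore $T_\tp^NT_u\psi\in\cC_j$. This gives (S1). If $j=J$, then $|\psi(f_up)|$ is bounded below independently of $N$ for some $u\in S_0$. As $\psi$ is $1$-Lipschitz, $|\psi|$ is bounded below on $X_{u\tp^N}$. This gives (S2).
\end{proof}

\subsection{The friendly coding}

\begin{proof}[Proof of Theorem~\ref{thm:subsystem}]
Assume $c_0\leq1$, and choose $m\geq1$ with $e^{-\eps Lm}\leq c_0$. Let $\Gamma=S\times W^m$, and read each letter of $\Gamma$ as the concatenation of its entries. Let $\Pi$ send a sequence of letters to the point of $X$ coded by $w_1$ followed by these words. By (W1) and (S1), each letter of $\Gamma$ preserves $\cC_j$ and multiplies norms there by at least $e^{-(\chi_j+3\eps)Lm}$. The same holds for each initial run of entries of a letter.

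We first show that $\Pi$ is friendly. For non-zero $\ph\in\cA$ and a word $w$ over $\Gamma$, the function $\ph_w=T_{w_1w}\ph$ is a non-zero element of $\cC_J$ by (S3). By (S2),
\[
c_0\|\ph_w\|\leq\|\ph\|_w\leq\|\ph_w\|.
\]
This gives (F1), and (F3) follows because $\ph_w$ is $\|\ph_w\|$-Lipschitz. For (F2), put $c_1=e^{-(\chi_J+3\eps)Lm}$. After any continuation $v$ of $w$, the next letter begins, with probability $1/\#S$, with the word which (S2) assigns to $\ph_{wv}$. When it does, $|\ph\circ\Pi|\geq c_0c_1^{|v|}\|\ph\|_w$. Hence
\[
\nu\big(|\ph\circ\Pi|<c_0c_1^n\|\ph\|_w\ \big|\ [w]\big)\leq(1-1/\#S)^n,
\]
which is (F2).

It remains to bound the measure of a ball $B$ of diameter $e^{-t}$. For this we may ignore the bi-Lipschitz map $f_{w_1}$ and assume that $t$ is large. Put
\[
n_j=\Big\lfloor\frac{t-\chi_*L}{(\chi_j+3\eps)Lm}\Big\rfloor,\qquad n_{J+1}=0 .
\]
We choose a sequence coding a point of $B$, one entry at a time. Suppose that we have chosen the word $w$, and that the next entry is a word $u\in W$ in the $n$th letter, where $n\leq n_j$. Let $E=T_wP_j\cB$. If $x,y\in X$ and $f_w(x),f_w(y)\in B$, then every $\psi=T_w\ph$ with $\ph\in P_j\cB$ satisfies
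\[
|\psi(x)-\psi(y)|\leq e^{-t}\|\ph\|\leq e^{-t}e^{(\chi_j+3\eps)Lmn}\|\psi\|\leq e^{-\chi_*L}\|\psi\| .
\]
By (W3), the proportion of $u\in W$ for which $X_{wu}$ meets $B$ is at most $e^{-(h-g_j-4\eps)L}$. Therefore
\[
-\log\Pi_*\nu(B)\geq Lm\sum_{j=1}^J(n_j-n_{j+1})(h-g_j-4\eps)\geq(\Delta-O(\eps))t-O(1).
\]
The constant in $O(\eps)$ depends only on $h$ and the $\chi_j$. By Proposition~\ref{prop:upper}, the exponent exceeds $s$ when $\eps$ is small.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Planar attractors}\label{sec:plane}

Theorem~\ref{thm:plane} follows from Theorem~\ref{thm:main} and the next proposition.

\begin{proposition}\label{prop:vp}
Under the assumptions of Theorem~\ref{thm:plane}, $\dimh X=\dimd X$.
\end{proposition}

We show that if this fails, then the result of \cite{LPTX} forces an invariant foliation. In the presence of a foliation we can adapt McMullen's argument for carpets \cite{McMullen}.

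Put $D=\dimd X$. Let $O$ be the set from the strong open set condition, and fix a word $v_0$ with $X_{v_0}\subset O$. Every word $w$ containing $v_0$ has $X_w\subset O$. A finite set of words with $X_w\subset O$, none a prefix of another, generates a \emph{strongly separated} IFS: the first-level cylinders of its attractor are disjoint.

Suppose first that $X$ lies in an analytic curve. As noted after Lemma~\ref{lem:flat}, the maps preserve that curve near $X$, so Bowen's one-dimensional argument applies. The zero of the pressure of the derivative along the curve bounds $\dimh X$ from above. By bounded distortion, it is a limit of dimensions of Bernoulli measures for the separated families $v_0\Lambda^n$. We may therefore assume that $X$ lies in no analytic curve. By Lemma~\ref{lem:flat}, a function which is analytic near $Z$ and vanishes on $X$ then vanishes on $Z$.

For an ergodic $\mu$ with entropy $h$, let $0<\lambda_1\leq\lambda_2$ be the exponential decay rates of the singular values of $Df_{\omega|n}(\pi\sigma^n\omega)$. Its \emph{Lyapunov dimension} is
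\[
\dimly\mu=\min\{h/\lambda_1,\ 1+(h-\lambda_1)/\lambda_2\}.
\]
An IFS is \emph{dominated} if the two singular values of $Df_w$ separate exponentially in $|w|$, uniformly on the attractor. In that case each past $\cdots i_{-1}i_0$ defines a \emph{strong direction} at each point $x$ of the attractor, namely the limit of the most contracted directions of $Df_{i_{-n}\cdots i_0}(x)$. We use two known results about smooth planar systems.

\begin{theorem}\label{thm:known}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{(\cite{FS}, with the variational principle of \cite{CFH}.)} We have $\dimh X\leq\sup\dimly\mu$, where the supremum is over ergodic measures.
\item \textup{(\cite[Section 1.2]{LPTX}.)} Suppose that the IFS is strongly separated and dominated, and that two pasts give different strong directions at some point of the attractor. Then $\dimh\pi_*\mu=\dimly\mu$ for every fully supported Bernoulli measure $\mu$.
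\end{enumerate}
\end{theorem}

\subsection{Invariant foliations}

A \emph{foliation} will mean a line field $\ker d\psi$ on $Z$, where $\psi$ is an analytic submersion near $Z$. An \emph{invariant web} is a set of one foliation, or of two everywhere transversal foliations, which is preserved by pull-back under each $f_i$.

A \emph{cone family} is a set $W$ of more than $L$ words of the same length $L$, with a common prefix $\tc$, such that the derivatives $Df_w$, $w\in W$, map some continuous field of closed cones over $X_\tc$ into its interior. We call it \emph{separated} if $X_\tc\subset O$. A cone family generates a dominated IFS, and we write $\dimly W$ for the Lyapunov dimension of its uniform Bernoulli measure.

Let $\tq\in W$. At the fixed point of $f_\tq$, the derivative has an eigenvector inside the cone, and its eigenvalue $\beta$ is the one of strictly larger modulus. Let $\ph$ be an affine function vanishing at the fixed point whose differential is a left eigenvector for $\beta$. The Koenigs limit $\psi_\tq=\lim_n\beta^{-n}\ph\circ f_\tq^n$ is an analytic submersion near $Z$. The foliation $F_\tq=\ker d\psi_\tq$ gives the strong direction for the past $\cdots\tq\tq$, and iterates of $Df_\tq$ attract every other direction to the eigenvector.

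Now let $\tp\in W$ have fixed point $p$ and eigenvector $e$ inside the cone. The derivatives $Df_\tp^N$ shrink the cones to $e$. It follows that, for any word $u$,
\begin{equation}\label{eq:loop}
e\notin(f_u^*F_\tq)(p)\quad\Longrightarrow\quad\tq^Nu\tp^N\text{ maps the cones into their interiors for large }N.
\end{equation}

The first lemma is a version of Katok's construction; compare \cite{CPZ,LPTX}.

\begin{lemma}\label{lem:katok}
If $\dimh X>D$, then some separated cone family $W$ has $\dimly W>D$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:known}(1), some ergodic $\mu$ has $\dimly\mu>D$. Fix a small $\eps>0$. The Oseledets--Pesin reduction theorem \cite[Supplement]{KH} gives matrices $C(\omega)$ with $\|C(\sigma^n\omega)^{\pm1}\|\leq K(\omega)e^{\eps|n|}$ such that $C(\omega)Df_{\omega_1}(\pi\sigma\omega)C(\sigma\omega)^{-1}$ has singular values $e^{-\lambda_i+O(\eps)}$. If $\lambda_1<\lambda_2$, this matrix is diagonal, with its entries in that order.

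Choose a set $\Omega$ of positive measure on which $K\leq K_0$, the matrix $C$ is nearly constant, and $\omega|N$ is a fixed word $\tc$, where $N$ is large in terms of $K_0$ and $\eps$. As in Proposition~\ref{prop:cones}, for arbitrarily large $L$ the set $W=\{\omega|L:\omega\in\Omega\cap\sigma^{-L}\Omega\}$ has at least $e^{(h-\eps)L}$ elements. Let $x\in f_\tc(Z)$. In the coordinates given by $C$, the $n$th factor of $Df_{\omega|L}(x)$ differs from that of $Df_{\omega|L}(\pi\sigma^L\omega)$ by $O(K_0^2\theta^N(e^{2\eps}\theta)^{L-n})$, which is uniformly small. Hence on $f_\tc(Z)$, concatenations of $m$ words of $W$ have singular values $e^{-(\lambda_i+O(\eps))Lm}$. If $\lambda_1<\lambda_2$, then $W$ is also a cone family.

Suppose that $\lambda_1=\lambda_2$. For the separated system $\tc v_0W$, distinct cylinders of level $m$ are at distance $\gtrsim e^{-(\lambda_2+O(\eps))Lm}$. Letting $\eps\to0$ gives $D\geq h/\lambda_2=\dimly\mu$, a contradiction.

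So $\lambda_1<\lambda_2$. Fix $\tp\in W$, and apply Lemma~\ref{lem:extension} to the pull-back of $1$-forms, with $s_0=d\psi_\tp$ and with $\xi$ the evaluation at $e$. This gives a word $u$ containing $v_0$ with $e\notin(f_u^*F_\tp)(p)$. By \eqref{eq:loop}, $\tp^{N'}u\tp^{N'}W^m$ is a separated cone family for large $N'$ and then large $m$. Its Lyapunov dimension exceeds $D$ if $\eps$ is small and $m$ is large.
\end{proof}

\begin{lemma}\label{lem:web}
If $W$ is a separated cone family with $\dimly W>D$ and $\tq\in W$, then $F_\tq$ belongs to an invariant web.
\end{lemma}

\begin{proof}
Write $F=F_\tq$. Since $\#W>L$, there is $\tp\in W$ which does not occur in $\tq\tq\tq\cdots$. Let $p$ and $e$ be as above, and let $u$ be a word with $e\notin(f_u^*F)(p)$. Take $N$ as in \eqref{eq:loop}. Consider the subsystem generated by $\tq^Nu\tp^N$, by $\tq^m$, and by all words of $W^m$ not beginning with $\tq$. For large $m$ it is strongly separated and dominated. The entropy and exponents of its uniform Bernoulli measure are $m$ times those of $W$, up to $o(m)$. So the Lyapunov dimension of this measure exceeds $D$, while its Hausdorff dimension is at most $D$.

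By Theorem~\ref{thm:known}(2), all pasts of the subsystem give the same strong direction at $p$. Comparing the pasts $\cdots\tq\tq$ and $\cdots\tp\tp$ shows that $F(p)$ is invariant under $Df_\tp(p)$. The past $\cdots\tq\tq u\tp^N$ then shows that $(f_u^*F)(p)=F(p)$.

Thus for every word $u$, the line $(f_u^*F)(p)$ is $F(p)$ or $\R e$. Replacing $u$ by $uv$, we see that the foliations $f_u^*F$ take at most two values at each point $f_v(p)$, and these points are dense in $X$. For any three of the submersions $\psi_\tq\circ f_u$, the product of their three pairwise Jacobians therefore vanishes on $X$. So one of these Jacobians vanishes on $Z$. Hence the set of foliations $f_u^*F$ has at most two elements, and it is closed under pull-back. If it has two, they are transversal at some point of $X$, and hence on some $f_v(Z)$. Pulling back by $f_v$ shows that they are transversal everywhere.
\end{proof}

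\subsection{Dimension in the presence of a foliation}

\begin{proof}[Proof of Proposition~\ref{prop:vp}]
Suppose that $D<s<\dimh X$. By Lemmas~\ref{lem:katok} and~\ref{lem:web} there is an invariant web. We distinguish two cases.
\begin{enumerate}[label=(\Roman*)]
\item There is an invariant foliation $F=\ker d\psi_1$, and no invariant web has two elements.
\item There is an invariant web $\{\ker d\psi_1,\ker d\psi_2\}$.
\end{enumerate}
In case (I), $F$ is the only invariant foliation, since two distinct ones would be transversal everywhere, as in the last proof. In this case we let $\psi_2$ be a locally chosen linear function transversal to $\psi_1$.

A \emph{box} is a small open subset of $Z$ which is a rectangle in the local coordinates $(\psi_1,\psi_2)$. Cover $X$ by finitely many boxes. Fix also a box $Q\subset O$ and a word $\tc$ with $f_\tc(Z)\subset Q$. By Frostman's lemma there is a probability measure $m$ on one-sided sequences beginning with $\tc$ such that $\pi_*m(B(x,\rho))\lesssim\rho^s$.

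By bounded distortion along the web there are numbers $a(w)$ and $b(w)$ such that, on $Z$,
\[
|d(\psi_1\circ f_w)|\asymp e^{-a(w)},\qquad|\det Df_w|\asymp e^{-a(w)-b(w)}.
\]
The map $f_w$ contracts the level curves of $\psi_1\circ f_w$ by a factor $\asymp e^{-b(w)}$. For long words, $a(w)$ and $b(w)$ are comparable to $|w|$, and both change by $O(1)$ when a letter is appended. Multiplying triangular matrices in case (I), and diagonal or antidiagonal matrices in case (II), gives
\begin{equation}\label{eq:norm}
\|Df_w\|\lesssim
\begin{cases}
|w|\,e^{-a(w)}\max\{e^{a(v)-b(v)}:v\text{ a prefix of }w\}&\text{in case (I)},\\
\max\{e^{-a(w)},e^{-b(w)}\}&\text{in case (II)}.
\end{cases}
\end{equation}
All the words counted below begin with $\tc$.

\emph{Step 1: in case \textup{(I)}, $a(\omega|n)-b(\omega|n)$ is bounded above for $m$-almost every $\omega$.}
Fix a large constant $C_0$. Given integers $n,A,B$ with $A-B\geq C_0$, let $W$ be the set of words $w$ of length $n$ with $\lfloor a(w)\rfloor=A$ and $\lfloor b(w)\rfloor=B$ for which $a-b$ is at least as large at $w$ as at any prefix. If $\#W>n$, then $W$ is a separated cone family, with thin cones around $F$. For $\tq\in W$ we then have $F_\tq\neq F$, so Lemma~\ref{lem:web} gives $\dimly W\leq D$. The exponents are $B+O(1)$ and $A+O(1)$. Whether or not $\#W>n$, it follows that
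\[
\#W\lesssim n\max\{e^{DB},\ e^{B+(D-1)A}\}.
\]
By \eqref{eq:norm}, each $X_w$ with $w\in W$ lies in a coordinate rectangle with sides $O(e^{-A})$ and $O(ne^{-B})$. Hence
\[
m([w])\lesssim n^2\min\{e^{-sB},\ e^{A-B-sA}\}.
\]
So the total mass of $W$ is exponentially small in $n$. There are $O(n^2)$ pairs $(A,B)$, and the claim follows from the Borel--Cantelli lemma.

\emph{Step 2: counting columns.}
Call a word $w$ of length $n$ \emph{admissible} if $\|Df_w\|\leq n^3e^{-a(w)}$ on $Z$. Its \emph{type} is $(n,A,B)$, where now $A=\lfloor a(w)\rfloor$ and $B=\max\{A,\lfloor b(w)\rfloor\}$. A \emph{$t$-interval} is a dyadic interval of length $2^{-\lceil t/\log2\rceil}$. Fix a type and an integer $k\geq0$. Say that an $A$-interval has \emph{class} $k$ if the number of words $w$ of this type for which $\psi_1(X_w)$ meets it lies in $[e^k,e^{k+1})$. If there are $N\geq1$ intervals of class $k$, we claim that
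\begin{equation}\label{eq:columns}
\frac{\log N}{A}+\frac kB\leq D+O\Big(\frac{\log n}{n}\Big).
\end{equation}

Choose $N'\gtrsim N$ of these intervals, and a \emph{column} of $\lceil e^k\rceil$ words for each, so that the sets $\psi_1(f_wQ)$ from different columns are at least $e^{-A}$ apart. In case (II), append a letter where necessary so that each word preserves each foliation. The resulting maps send $Q$ to disjoint subsets of $f_\tc(Z)\subset Q$. They act on the coordinate $\psi_1$ with derivative $\asymp e^{-A}$, and by admissibility their smaller singular value is $\gtrsim n^{-3}e^{-B}$.

Consider a ball of radius $e^{-t}$, and code a point of it in this subsystem one letter at a time. Given the previous letters, the ball determines the next letter for the first $t/(B+O(\log n))-O(1)$ steps. It determines the column of the next letter for the first $t/(A+O(1))-O(1)$ steps. So the uniform Bernoulli measure has dimension at least $\log N'/(A+O(1))+k/(B+O(\log n))$, which proves \eqref{eq:columns}.

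\emph{Step 3: comparing two scales.}
Let $\bar m=(\psi_1\circ\pi)_*m$. Let $I_t$ be the $t$-interval containing $\psi_1(\pi\omega)$, and put $u(t)=-t^{-1}\log\bar m(I_t)$. Fix $\eps>0$, a type and a class $k$, with $N$ as above. Consider those $\omega$ for which $\omega|n$ is admissible of this type and $I_A$ has class $k$. Outside a set of measure $2e^{-\eps n}$, they satisfy both
\[
\bar m(I_A)\geq e^{-\eps n}/N
\]
and
\[
\bar m(I_B)\leq e^{\eps n}\,m\{\omega':\ \omega'|n\text{ has this type and }\psi_1(\pi\omega')\in I_B\}.
\]
Fewer than $e^{k+1}$ words $w$ contribute to the last set. For each of them and each box of the cover, $(\psi_1\circ f_w)^{-1}(I_B)$ meets the box in a coordinate strip of width $O(e^{A-B})$. The image of this strip under $f_w$ has diameter $O(n^3e^{-B})$. Hence $\bar m(I_B)\lesssim n^6e^{\eps n+k-sB}$.

For each $n$ there are $O(n^3)$ types and classes. So by the Borel--Cantelli lemma and \eqref{eq:columns}, for almost every $\omega$ and all large $n$ with $\omega|n$ admissible,
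\begin{equation}\label{eq:two}
s\leq u(B)+\frac kB+O(\eps)\leq D+u(B)-u(A)+O(\eps).
\end{equation}
In case (II) the same holds with the two foliations interchanged.

\emph{Step 4: conclusion.}
Fix a typical $\omega$; then $\limsup_{t\to\infty}u(t)\leq1$. Suppose first that all long prefixes of $\omega$ are admissible. The function $tu(t)$ is non-decreasing, and $A$ tends to infinity with bounded increments. So $u(A)$ tends to $\limsup_tu(t)$ along a subsequence, and \eqref{eq:two} gives $s\leq D+O(\eps)$.

By Step~1 and \eqref{eq:norm}, this covers case (I). It also covers case (II) if $a(\omega|n)-b(\omega|n)$ eventually has constant sign, after interchanging the foliations if necessary. In the remaining case, $0\leq a(\omega|n)-b(\omega|n)\leq O(1)$ infinitely often. These prefixes are admissible when long, and they have $A=B$. So \eqref{eq:two} again gives $s\leq D+O(\eps)$. For small $\eps$ this contradicts $s>D$.
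\end{proof}

\end{document}
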